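\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\,:\,}

\begin{document}

\begin{center}
{\large\bf Hook Length Products as Principal Minors, and a Converse
to the Determinants of Cauchy and Frobenius}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hook length product in the Nekrasov--Okounkov formula is a
principal minor of a single infinite matrix, indexed by the shifted
parts of the partition. We find all injective functions $\psi$ for
which $\prod_{u\in\lambda}\psi(h_u)$ is such a minor, up to a factor
depending on the size of the minor. There are two families: the
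elliptic Nekrasov--Okounkov weights with their degenerations, and a
family in which odd and even hooks have opposite exponents. The
multiparameter weights proposed by Stanley belong to neither. The
proof goes through a general converse to the determinant evaluations
of Cauchy and Frobenius. Under a mild nondegeneracy condition, if the
principal minors of an infinite matrix are products over pairs of
indices, up to factors depending on their size, then all but finitely
many indices fall into at most two classes, on each of which the
product is that of Cauchy or of Frobenius.
\end{abstract}

\section{Introduction.}\label{sec1}
We follow \cite[Ch.~7]{ec2} for notation on partitions. Let
$\pp=\{1,2,\dots\}$ and $\nn=\{0,1,\dots\}$. A \emph{hook weight} is a
function $\psi\colon\pp\to\cc^*$. For a partition $\lambda$ put
$$ \psi_\lambda=\prod_{u\in\lambda}\psi(h_u), $$
where $h_u$ is the hook length of the square $u$. For
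$\psi(h)=1+t/h^2$, Nekrasov and Okounkov \cite{n-o} (see also Han
\cite{han}) proved that
\begin{equation}\label{eq:no}
\sum_\lambda\psi_\lambda\,x^{|\lambda|}=\prod_{i\geq1}(1-x^i)^{-1-t}.
\end{equation}
In his paper on the polynomiality of Plancherel averages, Stanley
\cite[\S5]{stanley} asked whether \eqref{eq:no} can be extended to
\begin{equation}\label{eq:stanley}
\psi(h)=\prod_{i=1}^k\left(1+\frac{t_i}{h^2}\right).
\end{equation}
Behind this question lies a broader one. What is special about
$1+t/h^2$, and which other weights are special in the same way?

One special feature is the following. If $\lambda$ has at most $N$
parts, let $S_N(\lambda)=\{\lambda_i+N-i\st1\leq i\leq N\}$ be its set
of shifted parts. Write $M_S$ for the principal submatrix of $M$
indexed by $S$. Call $\psi$ \emph{determinantal} if there are an
$\nn\times\nn$ matrix $M$ and nonzero constants $c_1,c_2,\dots$ such
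that
\begin{equation}\label{eq:def}
\det M_{S_N(\lambda)}=c_N\,\psi_\lambda
\qquad\text{whenever }\ell(\lambda)\leq N.
\end{equation}
In that case, with $c_0=1$,
$$ \det\bigl(\delta_{ij}+zx^iM_{ij}\bigr)_{i,j\in\nn}
 =\sum_{N\geq0}c_Nz^Nx^{\binom N2}
  \sum_{\ell(\lambda)\leq N}\psi_\lambda\,x^{|\lambda|}, $$
so the hook length sum is a free fermion model. The weight $1-m^2/h^2$
is determinantal, with
$M_{ij}=\psi(1)\cdots\psi(i)\,m/(i-j+m)$. The same phenomenon appears
in Borodin's theorem \cite{borodin} that the Nekrasov--Okounkov measure
becomes a determinantal point process after a random shift.

Throughout the paper, $\sigma(z)$ denotes either $z$, or $\sin z$, or
the Weierstrass sigma function of a lattice. For $m\in\cc$ with
$\sigma(m)\neq0$ we write
$$ \Theta(z)=\frac{\sigma(z+m)\,\sigma(z-m)}{\sigma(z)^2}. $$
Our main result (Theorem~\ref{thm:main}) is that an injective hook
weight is determinantal if and only if it has one of the two forms
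$$ \psi(h)=A\,\Theta(h\eps),\qquad
   \psi(h)=A\,\Theta(h\eps)^{(-1)^h}, $$
where in the second form $\sigma(z)$ is $z$ or $\sin z$. The first
family consists of the weights in \eqref{eq:no}, in its $q$-analogue,
and in its elliptic analogue \cite{r-w}. Thus these known extensions of
\eqref{eq:no} are forced by the single property \eqref{eq:def}, apart
from one further family. We deduce (Corollary~\ref{cor:stanley}) that
\eqref{eq:stanley} is not determinantal once two of the $t_i$ are
nonzero. This answers Stanley's question negatively as far as the
structure \eqref{eq:def} is concerned. We do not prove that his sum has
no closed form of some other kind.

Most of the work goes into a statement that does not mention
partitions (Theorem~\ref{thm:general}). It describes the pair weights
$w_{ij}$ on an infinite set for which some matrix $K$ satisfies
$$ \det K_S=c_{\#S}\prod_{\{i,j\}\subseteq S}w_{ij}. $$
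The classical examples come from the determinants of Cauchy and
Frobenius \cite{frob}. They underlie Gaudin's gas \cite{gaudin} and the
Lax matrix of Ruijsenaars \cite{ruij}. We show that every nondegenerate
example is assembled from these two.

The closest earlier results known to us solve functional equations for
analytic or meromorphic functions of a difference $x_i-x_j$. They are
due to Bruschi and Calogero \cite{b-c}, Braden and Buchstaber
\cite{b-b}, and Byatt-Smith and Braden \cite{bs-b}. Our
equation~\eqref{eq:addition} is a discrete relative of those in
\cite{b-b,b-c}. In the elliptic case our equation~\eqref{eq:tri} is
Fay's trisecant identity \cite{fay}, and the idea that such an identity
should force a curve to exist is that of the trisecant conjecture,
proved by Krichever \cite{krich}. In Theorem~\ref{thm:general} the index
set has no topology and no group structure, so both the curve and its
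group law have to be extracted from the minors. Apart from standard
facts on cubic curves, the only outside tool is a theorem of Loewy
\cite{loewy}.

\section{Kernels.}\label{sec2}
Let $V$ be a countably infinite set. A \emph{pair weight} on $V$ is a
family of nonzero complex numbers $w_{ij}=w_{ji}$, for $i\neq j$. For
finite $S\subset V$ put $w_S=\prod_{\{i,j\}\subseteq S}w_{ij}$. A
\emph{kernel} for $w$ is a $V\times V$ matrix $K$ such that
\begin{equation}\label{eq:kernel}
\det K_S=c_{\#S}\,w_S
\end{equation}
for all finite nonempty $S$, where $c_1,c_2,\dots$ are nonzero
constants. We always scale $K$ so that $c_1=1$, and we write
$\gamma=c_2$. Thus
\begin{equation}\label{eq:two}
K_{ii}=1,\qquad K_{ij}K_{ji}=1-\gamma w_{ij}.
\end{equation}

Say that $w$ is of \emph{Cauchy type} if
$$ w_{ij}=A\,\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(y_i-x_j)} $$
for some numbers with $x_i\neq y_j$ for all $i,j$. Say that $w$ is of
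\emph{Frobenius type} if $w_{ij}=A/\Theta(z_i-z_j)$. Weights of both
types have kernels. The factor $A$ can be absorbed into the constants
$c_n$. In the first case Cauchy's determinant shows that
$K_{ij}=(x_i-y_i)/(x_i-y_j)$ is a kernel. In the second case we use
Frobenius' formula \cite{frob}, which holds for all three kinds of
$\sigma$:
$$ \det\left(\frac{\sigma(v+x_i-y_j)}{\sigma(v)\sigma(x_i-y_j)}\right)
 =\frac{\sigma\bigl(v+\sum_i(x_i-y_i)\bigr)}{\sigma(v)}\cdot
  \frac{\prod_{i<j}\sigma(x_i-x_j)\sigma(y_j-y_i)}
       {\prod_{i,j}\sigma(x_i-y_j)}. $$
Take $x_i=z_i+m$ and $y_i=z_i$, and choose $v$ so that
$\sigma(v+nm)\neq0$ for all $n\in\nn$.

Call $w$ \emph{separating} if there is an integer $\nu$ such that, for
all $i\neq j$ and all $z\in\cc$, each of the equations
$$ w_{ik}=z,\qquad w_{ik}=w_{jk} $$
has at most $\nu$ solutions $k$. \emph{Until the end of
Section~\ref{sec4} we assume that $w$ is separating.} By
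\eqref{eq:two}, for each $i$ there are then at most $\nu$ indices $j$
with $K_{ij}K_{ji}=0$. The words ``almost all'' mean all but finitely
many.

\begin{lemma}\label{lem:compact}
Fix the constants $c_n$. If every finite subset of $V$ carries a matrix
satisfying \eqref{eq:kernel}, then so does $V$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:kernel} generate a proper ideal of
$\cc[K_{ij}\st i,j\in V]$. The quotient by a maximal ideal containing
it is a field of countable dimension over $\cc$, and hence is $\cc$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $K$ be a kernel, let $i\neq j$, and let $B$ be a set of more than
$2\nu$ other indices. Then at least one of the blocks
$K_{\{i,j\},B}$ and $K_{B,\{i,j\}}$ has rank $2$.
\end{lemma}

\begin{proof}
Otherwise $K_{sk}=\alpha_sp_k$ and $K_{ks}=q_k\beta_s$ for
$s\in\{i,j\}$ and $k\in B$. For each $S\subseteq\{i,j\}$, the minor
$\det K_{S\cup\{k\}}$ is then an affine function of $p_kq_k$. By
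\eqref{eq:kernel}, the four functions
$$ 1,\quad w_{ik},\quad w_{jk},\quad w_{ik}w_{jk} $$
of $k\in B$ span a space of dimension at most $2$. Both $w_{ik}$ and
$w_{jk}$ take at least three values. So $w_{jk}$ is a nonconstant
affine function of $w_{ik}$, and then $w_{ik}w_{jk}$ cannot be an
affine function of $w_{ik}$. This is a contradiction.
\end{proof}

Write $K\sim L$ if $K_{ij}=d_iL_{ij}/d_j$ for some nonzero numbers
$d_i$. Loewy's theorem \cite{loewy} reads as follows. \emph{Let $K$ be
an irreducible matrix of order at least $4$. Suppose that whenever the
index set is split into two parts $B$ and $B'$, each with at least two
elements, one of the blocks $K_{B,B'}$ and $K_{B',B}$ has rank at least
$2$. If $L$ has the same principal minors as $K$, then $K\sim L$ or
$K\sim L^T$.}

\begin{lemma}\label{lem:unique}
If $K$ and $L$ are kernels for $w$ with the same constants, then
$K\sim L$ or $K\sim L^T$.
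\end{lemma}

\begin{proof}
Let $F\subset V$ be finite, with $\#F>4\nu+2$. Join $i$ to $j$ if
$K_{ij}K_{ji}\neq0$. Any two elements of $F$ have a common neighbor in
$F$, so $K_F$ is irreducible. By Lemma~\ref{lem:rank}, Loewy's theorem
applies to $K_F$. Exhaust $V$ by an increasing sequence of such sets,
and pass to a subsequence on which the same alternative always holds.
By irreducibility, the numbers $d_i$ on each $F$ are unique up to a
common factor, so they can be chosen consistently.
\end{proof}

For a kernel $K$ and $k\in V$, define the Schur complement
$$ K^k_{ij}=K_{ij}-K_{ik}K_{kj}\qquad(i,j\neq k). $$
Since $\det K^k_S=\det K_{S\cup\{k\}}$, the matrix
$(K^k_{ij}/\gamma w_{ik})$ is a kernel for $w$ on $V-\{k\}$. Its
constants
$$ c'_n=c_{n+1}/\gamma^n $$
do not depend on $k$. By Lemma~\ref{lem:compact} there is a kernel $K'$
on all of $V$ with these constants. We call it a \emph{derived kernel}
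of $K$. Put $\gamma'=c'_2$, and define $\gamma''$ by repeating the
construction. (Primes never denote derivatives.)

Lemma~\ref{lem:unique}, applied on $V-\{k\}$, gives nonzero numbers
$a_{ik}$ and $b_{kj}$ with
\begin{equation}\label{eq:ab}
a_{ik}b_{ki}=w_{ik}
\end{equation}
such that either
\begin{equation}\label{eq:tri}
K_{ij}-K_{ik}K_{kj}=\gamma\,a_{ik}b_{kj}K'_{ij}
\qquad\text{for all }i,j\neq k,
\end{equation}
or the same identity holds with $K'_{ji}$ in place of $K'_{ij}$. Call
$k$ \emph{direct} if \eqref{eq:tri} can be achieved.

\begin{lemma}\label{lem:second}
If every $k\in V$ is direct, then $K'$ has a derived kernel $K''$
satisfying
\begin{equation}\label{eq:tri2}
K'_{ij}-K'_{ik}K'_{kj}=\gamma'a_{ik}b_{kj}K''_{ij}
\qquad\text{for all }i,j\neq k,
\end{equation}
with the same $a$ and $b$ as in \eqref{eq:tri}.
\end{lemma}

\begin{proof}
Compute the Schur complement of $K$ with respect to $\{k,l\}$ by
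eliminating $k$ first, and again by eliminating $l$ first. By
\eqref{eq:tri} we get
$$ a_{ik}b_{kj}(K'_{ij}-K'_{il}K'_{lj})
  =a_{il}b_{lj}(K'_{ij}-K'_{ik}K'_{kj}). $$
Hence \eqref{eq:tri2} defines a number $K''_{ij}$ that is independent
of $k$. Taking $k\notin S$ shows that
$\det K''_S=c'_{n+1}w_S/\gamma'^{\,n}$, where $n=\#S$.
\end{proof}

\section{Cubic curves.}\label{sec3}
In this section we show that a cubic curve appears when $a=b$ in
\eqref{eq:tri}. Let
$$ f(X)=X(X-\gamma)(X-\gamma'). $$
For a polynomial $s(X)$ of degree at most $1$, let $E_s$ be the
Weierstrass cubic
$$ Y^2-s(X)Y+f(X)=0. $$
Its smooth points form a group whose zero is the point at infinity. The
negative of $(X,Y)$ is $(X,s(X)-Y)$.

\begin{lemma}\label{lem:unif}
There are $\sigma$, $m$, a constant $A\neq0$, and a homomorphism from
$\cc$ onto the group of smooth points of $E_s$, such that the image of
$z$ has abscissa $A\,\Theta(z)$.
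\end{lemma}

\begin{proof}
Let $\wp(z)$ be $1/z^2$, $1/\sin^2z$, or the Weierstrass function,
according to the choice of $\sigma$. In each case we have the classical
identity
\begin{equation}\label{eq:wp}
\Theta(z)=\sigma(m)^2\bigl(\wp(m)-\wp(z)\bigr).
\end{equation}
The usual uniformization of a cuspidal, nodal, or smooth cubic makes
$X$ a nonconstant affine function of one of these $\wp(z)$. The point
$(0,0)$ lies on $E_s$, and it is smooth because $\gamma\gamma'\neq0$.
Let $m$ be a preimage of this point, and apply \eqref{eq:wp}.
\end{proof}

Call a three-element set $\{i,j,k\}$ \emph{proper} if $w_{ij}$,
$w_{ik}$, $w_{jk}$ are distinct. Given $i\neq j$, this holds for almost
all $k$.

\begin{lemma}\label{lem:triple}
Let $K$ be a kernel and $T$ a proper triple. Suppose that numbers
$a_{ij}$ and $L_{ij}$ satisfy
$$ a_{ij}a_{ji}=w_{ij},\qquad
   K_{ij}-K_{ik}K_{kj}=\gamma\,a_{ik}a_{kj}L_{ij} $$
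for every ordering $i,j,k$ of $T$. Put
$$ X_{ij}=\frac1{w_{ij}},\quad
   Y_{ij}=\frac{K_{ij}L_{ji}}{a_{ij}w_{ij}},\quad
   P_{ij}=(X_{ij},Y_{ij}),\quad
   Q_{ij}=(X_{ij},Y_{ij}+Y_{ji}). $$
Then the three points $Q_{ij}$ lie on a line $Y=s_T(X)$. The $P_{ij}$
are smooth points of $E_{s_T}$, and
$$ P_{ji}=-P_{ij},\qquad P_{ik}+P_{kj}=P_{ij}. $$
\end{lemma}

\begin{proof}
Let $e$ run over the directed edges $(i,k),(k,j),(j,i)$. Put
$C=\prod_eK_e$ and $\alpha=\prod_ea_e$, and let
\begin{equation}\label{eq:rho}
\rho(X)=\frac{(1-C)X-\gamma}{\gamma\alpha},\qquad\text{so that}\qquad
\rho(0)=-\frac1\alpha,\quad\rho(\gamma)=-\frac C\alpha.
\end{equation}
A bar denotes the same quantity for the opposite orientation of $T$.
Multiplying the hypothesis by $K_{ji}$ gives
$$ 1-\gamma w_{ij}-C=\gamma\alpha\,w_{ij}Y_{ji}, $$
that is, $Y_{ji}=\rho(X_{ji})$. By cyclic symmetry, all three points
$P_e$ lie on the line $Y=\rho(X)$. Hence the points $Q_e$ lie on the
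graph of $s_T=\rho+\bar\rho$.

We claim that
\begin{equation}\label{eq:cubic}
\rho(X)\bar\rho(X)+\prod_e(X-X_e)=f(X).
\end{equation}
Both sides are monic cubics. Since $\alpha\bar\alpha=\prod_ew_e$ and
$C\bar C=\prod_e(1-\gamma w_e)$, the left side vanishes at $0$ and at
$\gamma$. The formula $\det K^k_{\{i,j\}}=c_3w_T$ gives
$L_{ij}L_{ji}=1-\gamma'w_{ij}$, so $Y_{ij}Y_{ji}=f(X_{ij})$. Thus the
two sides also agree at each $X_e$. Some $X_e$ differs from $0$ and
$\gamma$, and \eqref{eq:cubic} follows.

By \eqref{eq:cubic}, substituting $Y=\rho(X)$ into the equation of
$E_{s_T}$ gives $\prod_e(X-X_e)$. So the line meets the cubic in the
three distinct points $P_e$. These points are therefore smooth and sum
to zero. Finally, $P_{ji}=-P_{ij}$ because
$Y_{ij}+Y_{ji}=s_T(X_{ij})$.
\end{proof}

So far each triple has its own curve. The second identity
\eqref{eq:tri2} forces these curves to coincide.

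\begin{lemma}\label{lem:frob}
Suppose that \eqref{eq:ab}, \eqref{eq:tri} and \eqref{eq:tri2} hold for
every $k\in V$, with $a_{ij}=b_{ij}$ for all $i\neq j$. Then $w$ is of
Frobenius type.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:triple} with $L=K'$. Call a pair $\{i,j\}$
\emph{ordinary} if $X_{ij}\neq\gamma,\gamma'$. We first show that if
$T$ is proper and its three pairs are ordinary, then
\begin{equation}\label{eq:conic}
s_T(0)\,s_T(\gamma')=\gamma'^{\,2}(\gamma-\gamma'').
\end{equation}
Let $C'$ and $\rho'$ be the analogues of $C$ and $\rho$ for the pair
$(K',K'')$. The number $\alpha$ is the same for both pairs. By
\eqref{eq:cubic}, the monic cubics $f$ and $\prod_e(X-X_e)$ are
congruent modulo $\rho$. So $\rho$ has the same product over the roots
of each:
$$ \rho(0)\rho(\gamma)\rho(\gamma')=\prod_eY_e
  =\frac{C\,\bar C'}{\alpha^2\bar\alpha}. $$
Here $C\neq0$, since the pairs are ordinary. By \eqref{eq:rho} we get
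$\rho(\gamma')=\bar C'/\bar\alpha=-\bar\rho'(\gamma')$. Write
$p=\rho(0)$ and $q=\rho(\gamma')$. Reversing the orientation, we see
that $\rho'(0)=p$ and $\rho'(\gamma')=-\bar q$. Subtracting
\eqref{eq:cubic} from its analogue for $(K',K'')$ gives
$$ \rho'\bar\rho'-\rho\bar\rho=(\gamma-\gamma'')X(X-\gamma'). $$
Comparing coefficients of $X^2$, we obtain
$$ \gamma'^{\,2}(\gamma-\gamma'')
 =(\bar q+p)(q+\bar p)-(q-p)(\bar q-\bar p)=(p+\bar p)(q+\bar q), $$
which is \eqref{eq:conic}.

Let $\mathcal S$ be the set of lines $Y=s(X)$ satisfying
\eqref{eq:conic}. For lines through a given point with abscissa
different from $0$ and $\gamma'$, condition \eqref{eq:conic} is a
quadratic equation in the slope with nonzero leading coefficient. So at
most two lines of $\mathcal S$ pass through $Q_{ij}$ when $\{i,j\}$ is
ordinary.

Fix $i$. The map $k\mapsto Q_{ik}$ is finite-to-one. If $\{i,j\}$ is
ordinary, then for almost all $k$ the point $Q_{ik}$ lies on one of the
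at most two lines of $\mathcal S$ through $Q_{ij}$. Hence some line
$\Lambda_i$ contains infinitely many of the points $Q_{ik}$. For
\emph{every} ordinary pair $\{i,j\}$, this line must be one of those
two lines, so $Q_{ij}\in\Lambda_i$.

An ordinary pair $\{i,j\}$ lies in a proper triple with three ordinary
pairs, and the line of that triple equals both $\Lambda_i$ and
$\Lambda_j$. Any two indices form ordinary pairs with some third index.
So all the $\Lambda_i$ are one line $Y=s(X)$. It follows that $s_T=s$
for every proper triple $T$ with at least two ordinary pairs.

Given distinct $i,j,k$, for almost all $l$ the triples $\{i,j,l\}$,
$\{i,k,l\}$, $\{j,k,l\}$ are of this kind. Hence $P_{ij}$ is a smooth
point of $E_s$ and equals $P_{il}-P_{jl}$, and similarly for the other
two pairs. Therefore $P_{ik}+P_{kj}=P_{ij}$ for all distinct $i,j,k$.
So $P_{ij}=P_i-P_j$ for suitable smooth points $P_i$, and
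Lemma~\ref{lem:unif} completes the proof.
\end{proof}

\section{Cauchy and Frobenius.}\label{sec4}
For a Cauchy kernel we usually cannot arrange that $a=b$. The next
lemma shows that this is the only obstruction.

\begin{lemma}\label{lem:dich}
Suppose that every $k\in V$ is direct. After finitely many elements of
$V$ are deleted, at least one of the following holds.
\begin{enumerate}
\item[(i)] The weight $w$ is of Frobenius type.
\item[(ii)] We have $1/K'_{ij}=\det(\xi_i,\eta_j)$ for all $i,j$, where
$\xi_i,\eta_j\in\cc^2$. If $x_i$ and $y_j$ are the corresponding points
of the projective line, then
\begin{equation}\label{eq:cross}
\gamma'w_{ij}=\frac{(x_i-x_j)(y_i-y_j)}{(x_i-y_j)(y_i-x_j)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_{ij}=a_{ij}/b_{ij}$. By \eqref{eq:ab} we have $r_{ij}=r_{ji}$.
Let $i,j,k,l$ be distinct, and let
$$ \Delta=K_{ij}K_{kl}-K_{il}K_{kj},\quad
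   U_1=b_{kj}b_{il}K'_{ij}K'_{kl},\quad
   U_2=b_{kl}b_{ij}K'_{il}K'_{kj}. $$
Row operations and column operations on the minor $\Delta$ give,
respectively,
$$ K^k_{ij}K^i_{kl}-K^k_{il}K^i_{kj}=\gamma w_{ik}\Delta,\qquad
   K^l_{ij}K^j_{kl}-K^j_{il}K^l_{kj}=\gamma w_{jl}\Delta. $$
After substituting \eqref{eq:tri} and \eqref{eq:ab}, these become
$$ \Delta=\gamma\,r_{ik}(U_1-U_2),\qquad
   \Delta=\gamma\,r_{jl}^{-1}(r_{il}r_{kj}U_1-r_{ij}r_{kl}U_2). $$
Therefore
\begin{equation}\label{eq:four}
(r_{ik}r_{jl}-r_{il}r_{kj})\,U_1=(r_{ik}r_{jl}-r_{ij}r_{kl})\,U_2.
\end{equation}
By Lemma~\ref{lem:second}, the same equation holds with $K''$ in place
of $K'$.

For fixed $j\neq l$ and $i\neq j,l$, define
$$ v_i=(K'_{ij}K''_{il},\;K''_{ij}K'_{il})\in\cc^2. $$
Regard the two versions of \eqref{eq:four} as linear equations for the
two differences in parentheses. Their determinant is a nonzero multiple
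of $\det(v_i,v_k)$. Hence
\begin{equation}\label{eq:indep}
r_{ij}/r_{il}=r_{kj}/r_{kl}\quad
\text{if $v_i$ and $v_k$ are linearly independent.}
\end{equation}

\emph{Case 1: for some $j\neq l$ the vectors $v_i$ span $\cc^2$.} Let
$W$ be the set of $i\neq j,l$ such that neither $1/w_{ij}$ nor
$1/w_{il}$ equals $\gamma'$ or $\gamma''$. It contains almost all
indices. Fix two independent vectors $v_p$ and $v_q$. For $i\in W$ we
have $v_i\neq0$, so $v_i$ is independent of $v_p$ or of $v_q$. By
\eqref{eq:indep}, the ratio $r_{ij}/r_{il}$ is constant on $W$.

Now take distinct $i,k\in W$, and write \eqref{eq:four} with $j$ and
$k$ interchanged. The left side vanishes, and we are left with
$$ (r_{ij}r_{kl}-r_{ik}r_{jl})\,b_{jl}b_{ik}K'_{il}K'_{jk}=0. $$
Since $K'_{il}K'_{jk}\neq0$, we have $r_{ik}=r_{ij}r_{kl}/r_{jl}$. Thus
$r_{ik}=g_ig_k$, where $g_i$ is a constant multiple of $r_{ij}$. On
$W$, replace each $a_{ik}$ by $a_{ik}/g_k$ and each $b_{ki}$ by
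$g_kb_{ki}$. This preserves \eqref{eq:ab}, \eqref{eq:tri} and
\eqref{eq:tri2}, and it makes $a=b$. Lemma~\ref{lem:frob} gives (i).

\emph{Case 2: for all $j\neq l$ the vectors $v_i$ are proportional.}
Fix an index $o$ and take $j=o$. For each $l\neq o$, almost all $v_i$
have both coordinates nonzero. So there is a number $d_l$ with
$K'_{io}K''_{il}=d_lK''_{io}K'_{il}$ for all $i\neq o,l$. Delete $o$
and the finitely many $i$ with $K'_{io}=0$. Then
$K''_{il}=g_id_lK'_{il}$ for $i\neq l$, where $g_i=K''_{io}/K'_{io}$.
Equation~\eqref{eq:tri2} now takes the form
$$ K'_{ij}(1-p_{ik}q_{kj})=K'_{ik}K'_{kj}
   \qquad(i,j,k\text{ distinct}) $$
for suitable numbers $p_{ik}$ and $q_{kj}$. The right side is nonzero
for almost all $k$, so $K'$ has no zero entry. With $R_{ij}=1/K'_{ij}$
we get
\begin{equation}\label{eq:R}
R_{ij}=R_{ik}R_{kj}-(p_{ik}R_{ik})(q_{kj}R_{kj})
\qquad(i,j,k\text{ distinct}).
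\end{equation}
Use \eqref{eq:R} for one value of $k$, and then delete that index. We
find that $R$ agrees off the diagonal with a matrix $\widetilde R$ of
rank at most $2$.

The diagonals agree as well. Given $k$, Lemma~\ref{lem:rank} provides
distinct indices $i_1,i_2,j_1,j_2$, different from $k$, such that the
minor of $K'$ with rows $i_1,i_2$ and columns $j_1,j_2$ is nonzero. The
same minor of $R$ is then nonzero. The minor with rows $k,i_1,i_2$ and
columns $k,j_1,j_2$ vanishes for $\widetilde R$. It also vanishes for
$R$, by \eqref{eq:R} and $R_{kk}=1$. These two submatrices agree except
possibly in the corner, whose cofactor is nonzero. So
$R_{kk}=\widetilde R_{kk}$.

Thus $R$ has rank $2$, and we can write $R_{ij}=\det(\xi_i,\eta_j)$.
Finally,
$$ \gamma'w_{ij}=1-K'_{ij}K'_{ji}=1-\frac{R_{ii}R_{jj}}{R_{ij}R_{ji}}, $$
which is \eqref{eq:cross}.
\end{proof}

\begin{theorem}\label{thm:general}
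Let $w$ be a separating pair weight on a countably infinite set $V$. If
$w$ has a kernel, then $V$ is the union of a finite set and at most two
infinite sets, on each of which $w$ is of Cauchy type or of Frobenius
type.
\end{theorem}

\begin{proof}
Split $V$ into the direct indices and the others. The others become
direct when $K'$ is transposed. Apply Lemma~\ref{lem:dich} to each class
that is infinite. In case (ii), choose a coordinate on the projective
line in which all the $x_i$ and $y_i$ are finite.
\end{proof}

\textsc{Note.} Elliptic weights occur even if we require $c_n=1$ for
all $n$. In Frobenius' formula let $m$ be a half-period and $v=-m/2$.
By \eqref{eq:wp}, the ratio $c_{n-1}c_{n+1}/c_n^2$ is then independent
of $n$. So the constants can be removed by rescaling $K$ and $w$.

\section{Hook lengths.}\label{sec5}
We now pass from hook weights to pair weights.

\begin{lemma}\label{lem:hook}
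A hook weight $\psi$ is determinantal if and only if the pair weight
$w_{ij}=1/\psi(|i-j|)$ on $\zz$ has a kernel.
\end{lemma}

\begin{proof}
Put $\Psi(i)=\psi(1)\cdots\psi(i)$ and $S=S_N(\lambda)$. By
\cite[Lemma~7.21.1]{ec2}, the hook lengths of $\lambda$, together with
the positive differences of elements of $S$, form the multiset
$\bigcup_{i\in S}\{1,\dots,i\}$. Hence
$$ \psi_\lambda=w_S\prod_{i\in S}\Psi(i). $$
Every $N$-element subset of $\nn$ is $S_N(\lambda)$ for a unique
$\lambda$. So \eqref{eq:def} says that $(M_{ij}/\Psi(i))$ is a kernel
for $w$ on $\nn$. Since $w$ is translation invariant,
Lemma~\ref{lem:compact} lets us replace $\nn$ by $\zz$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
An injective hook weight $\psi$ is determinantal if and only if, for
some $A,m,\eps\in\cc$ and all $h\in\pp$, one of the following holds.
\begin{enumerate}
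\item[(a)] $\psi(h)=A\,\Theta(h\eps)$, where $\sigma(z)$ is $z$,
$\sin z$, or a Weierstrass sigma function.
\item[(b)] $\psi(h)=A\,\Theta(h\eps)^{(-1)^h}$, where $\sigma(z)$ is
$z$ or $\sin z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w_{ij}=1/\psi(|i-j|)$. In case (a) this weight is of Frobenius
type, with $z_i=i\eps$. In case (b) it is of Cauchy type. Indeed, for
$\sigma(z)=z$ take
\begin{equation}\label{eq:alt}
x_i=i\eps+(-1)^i\frac m2,\qquad y_i=i\eps-(-1)^i\frac m2,
\end{equation}
and for $\sigma(z)=\sin z$ apply $z\mapsto e^{2\sqrt{-1}z}$ to these
numbers. So both families are determinantal.

Conversely, let $K$ be a kernel for $w$ on $\zz$. Since $\psi$ is
injective, $w$ is separating, with $\nu=2$. The shifted matrix
$(K_{i+1,j+1})$ is a kernel with the same constants. By
Lemma~\ref{lem:unique}, it equals either $(d_iK_{ij}/d_j)$ or
$(d_iK_{ji}/d_j)$. Replace $K_{ij}$ by $e_i^{-1}K_{ij}e_j$, where
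$e_{i+1}=d_ie_i$ in the first case and $e_{i+1}=d_i/e_i$ in the second.
Then
$$ K_{i+1,j+1}=K_{ij}\ \text{ for all }i,j,\qquad\text{or}\qquad
   K_{i+1,j+1}=K_{ji}\ \text{ for all }i,j. $$
Call $K$ \emph{straight} or \emph{twisted} accordingly. We normalize
every derived kernel in the same way. In particular, all our kernels
are invariant under a shift by $2$.

\emph{Case 1: $K$ or $K'$ is straight.} Since $K'$ is itself a kernel
for $w$, we may assume that $K$ is straight, say $K_{ij}=\kappa(i-j)$.
Transposing $K'$ if necessary, we may assume that $0$ is direct. For
nonzero integers $x,y$, equation~\eqref{eq:tri} reads
\begin{equation}\label{eq:addition}
\kappa(x+y)-\kappa(x)\kappa(y)=\gamma\,a(x)b(y)K'_{x,-y},
\end{equation}
where $a(x)b(-x)=1/\psi(|x|)$. The left side is symmetric in $x$ and
$y$. If $x$ and $y$ have the same parity, then $K'_{x,-y}=K'_{y,-x}$,
and this number is nonzero for almost all values of $x+y$. It follows
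that $b(x)/a(x)$ depends only on the parity of $x$.

Choose a square root of this ratio for each parity, and put
$\hat a(x)=a(x)\sqrt{b(x)/a(x)}$. Then
$\hat a(x)\hat a(-x)=1/\psi(|x|)$. The quotient
$$ \frac{\kappa(x+y)-\kappa(x)\kappa(y)}{\gamma\,\hat a(x)\hat a(y)} $$
is symmetric in $x$ and $y$, and it depends only on $x+y$ and the
parity of $x$. So it equals a function $L(x+y)$ whenever at least one
of $x,y$ is odd. Hence Lemma~\ref{lem:triple} applies, with
$a_{ij}=\hat a(i-j)$ and $L_{ij}=L(i-j)$, to every proper triple that
contains integers of both parities. The resulting points depend only on
$i-j$. We write them as $P(i-j)$ and $Q(|i-j|)$.

For $h\geq2$ the triple $\{0,1,h+1\}$ is proper, and its line contains
$Q(1)$, $Q(h)$ and $Q(h+1)$. Consecutive lines share two distinct
points, so they are all one line $Y=s(X)$. On $E_s$ we then have
$$ P(h+1)=P(h)+P(1)\qquad(h\geq2). $$
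The line of $\{0,2,5\}$ contains $Q(2)$ and $Q(3)$, so it is the same
line, and $P(5)=P(3)+P(2)$. Therefore $P(2)=2P(1)$, and $P(h)=hP(1)$
for all $h\geq1$. Since $P(h)$ has abscissa $\psi(h)$,
Lemma~\ref{lem:unif} gives (a).

\emph{Case 2: $K$ and $K'$ are both twisted.} Again we may assume that
$0$ is direct. We have $K^{k+1}_{i+1,j+1}=K^k_{ji}$ and
$K'_{i+1,j+1}=K'_{ji}$, so $k+1$ is direct if and only if $k$ is. Thus
every index is direct, and Lemma~\ref{lem:dich} applies. Its conclusion
holds for all sufficiently large indices, and we use only those.

Suppose that (i) holds, so that $\psi(|i-j|)=A\,\Theta(z_i-z_j)$. By
\eqref{eq:wp}, the differences $z_{i+1}-z_i$ are all congruent to
$\pm\eps$ modulo the zeros of $\sigma$, for a fixed $\eps$. The sign
never changes, because $\sigma(z_{i+2}-z_i)\neq0$. This gives (a).

Suppose that (ii) holds. Since $K'$ is twisted,
$$ \det(\xi_{i+1},\eta_{j+1})=-\det(\eta_i,\xi_j). $$
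These are two factorizations of the same matrix of rank $2$. Hence
there is a matrix $G\in GL_2(\cc)$ with $\xi_{i+1}=G\eta_i$ and
$\eta_{j+1}=-G\xi_j/\det G$. The corresponding M\"obius transformation
$g$ satisfies
$$ x_{i+1}=g(y_i),\qquad y_{i+1}=g(x_i). $$
By \eqref{eq:cross} we have $x_{i+2}\neq x_i$ and $y_{i+2}\neq y_i$. So
$g$ fixes none of these points. Choose a projective coordinate in which
$g$ is a translation or a multiplication by a scalar. Up to a common
translation, or a common factor, the points are then given by
\eqref{eq:alt} or by its exponential form. Equation~\eqref{eq:cross}
now gives (b).
\end{proof}

For rational weights the assumption of injectivity can be dropped.

\begin{corollary}\label{cor:stanley}
Let $\psi$ be a rational function with no zero or pole in $\pp$. Then
$\psi$ is determinantal if and only if $\psi(h)=A(1+t/h^2)$ for some
$A$ and $t$. In particular, a hook weight of the form
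\eqref{eq:stanley} is determinantal if and only if at most one $t_i$ is
nonzero.
\end{corollary}

\begin{proof}
A constant weight is determinantal, with $M$ diagonal. For $t\neq0$ the
weight $A(1+t/h^2)$ belongs to family (a).

Conversely, let $\psi$ be nonconstant and determinantal. Its real part
or its imaginary part is strictly monotone for large real $h$. So
$h\mapsto\psi(dh)$ is injective for some $d\in\pp$. This weight is
determinantal, as we see by restricting a kernel to $d\zz$. In both
cases of Theorem~\ref{thm:main} we get $\psi(2dh)=A\,\Theta(2h\eps)$.
By \eqref{eq:wp}, the sequence $\wp(2h\eps)$ is a nonconstant rational
function of $h$.

Suppose that $\sigma$ is elliptic, or that $\sigma(z)=\sin z$ and
$\eps$ is real. Modulo the zeros of $\sigma$, the multiples of $2\eps$
are distinct and lie in a compact group. They accumulate at every point
of an infinite subgroup, so $\wp(2h\eps)$ has no limit on the Riemann
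sphere. If $\sigma(z)=\sin z$ and $\eps$ is not real, then
$\wp(2h\eps)$ tends to $0$ exponentially. Neither behavior is possible
for a nonconstant rational function. So $\sigma(z)=z$, and $\psi$ has
the stated form. The last assertion follows by comparing the orders of
the poles at $h=0$.
\end{proof}

\textsc{Note.} By Corollary~\ref{cor:stanley}, the Plancherel weight
$1/h^2$ is not determinantal, although it is a limit of determinantal
weights. It does satisfy \eqref{eq:def} if $M$ is allowed to depend on
$N$, since the square of the Vandermonde determinant is a principal
minor of the matrix $\bigl(\sum_{r<N}i^rj^r\bigr)$.

\section{Some questions.}\label{sec6}
\begin{enumerate}
\item The weights in family (a) have product formulas \cite{n-o,r-w}.
What is the corresponding identity for family (b)? The simplest case is
$$ \sum_\lambda x^{|\lambda|}\prod_{u\in\lambda}
   \left(1+\frac t{h_u^2}\right)^{(-1)^{h_u}}. $$
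\item Which noninjective hook weights are determinantal? Direct sums of
Cauchy kernels give the weights equal to $1+t/h^2$ when $d\mid h$ and
to $1$ otherwise, which occur in Han's extension \cite{han} of
\eqref{eq:no}.
\item Which weights satisfy \eqref{eq:def} when $M$ may depend on $N$?
Is \eqref{eq:stanley} still excluded?
\end{enumerate}

\end{document}
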